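\documentclass{amsart}
\usepackage[top=1.5in, bottom=1.5in, right=1.3in, left=1.3in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Pj}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\FF}{\mathcal F}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Jac}{Jac}

\title[A short proof of the stability theorem]{A short proof of the stability theorem for holomorphic endomorphisms of $\Pj^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Berteloot, Bianchi and Dupont on the equivalence of six notions of stability for holomorphic families of endomorphisms of $\Pj^k$. It applies to every simply connected parameter manifold. The holomorphic graphs with normal orbit form a compact set, and stability amounts to the fact that they cover one Julia set. The equilibrium lamination is then described explicitly. It is obtained, together with the pluriharmonicity of the sum of the Lyapunov exponents, from Harnack's inequality and Fatou's lemma. B\'ezout's theorem replaces entropy in the study of Misiurewicz parameters.
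\end{abstract}

\maketitle

{\small\noindent\emph{Key Words}: holomorphic dynamics, dynamical stability, passive graphs, Lyapunov exponents.}

\section{Introduction}

\subsection{Definitions and main results}

For rational maps of $\Pj^1$, the theory of Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Ly} identifies the stability of the repelling cycles with that of the Julia sets and with that of the critical orbits. DeMarco \cite{dM} added to this list the harmonicity of the Lyapunov exponent. Berteloot, Bianchi and Dupont \cite{BBD} found the right form of these equivalences on $\Pj^k$. Our purpose is to give a short and complete proof of their theorem.

Throughout the article $M$ is a connected complex manifold of dimension $m$, and
$$f:M\times\Pj^k\to M\times\Pj^k,\qquad f(\la,z)=(\la,f_\la(z)),$$
is a holomorphic family of endomorphisms of algebraic degree $d\ge2$. We write $\mu_\la$ for the equilibrium measure of $f_\la$, $J_\la$ for its support, and $L(\la)=\int\log|\Jac f_\la|\,d\mu_\la$ for the sum of its Lyapunov exponents. The critical set of $f$ is $C_f$, and $[C_f]$ is its current of integration, with multiplicities. The \emph{post-critical set} is $\bigcup_{n\ge1}f^n(C_f)$, and the \emph{grand critical orbit} is $\bigcup_{j,n\ge0}f^{-j}(f^n(C_f))$. The same words are used for a single map $f_\la$. The remaining terms in the theorem are defined just after it.

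\begin{thm}\label{main}
If $M$ is simply connected, the following conditions are equivalent:
\begin{enumerate}
\item[(A)] the repelling $J$-cycles move holomorphically over $M$;
\item[(B)] $L$ is pluriharmonic on $M$;
\item[(C)] there is an equilibrium web for $f$;
\item[(D)] there is an equilibrium lamination for $f$;
\item[(E)] $M$ is covered by open sets $U$ for which $\liminf_n d^{-kn}\|(f^n)_*[C_f]\|_{U\times\Pj^k}=0$;
\item[(F)] no parameter of $M$ is Misiurewicz.
\end{enumerate}
When they hold, the equilibrium web $\MM$ is unique, and any two equilibrium laminations satisfy $\MM(\LL_1\Delta\LL_2)=0$.
\end{thm}

This is \cite[Theorem 1.1]{BBD} when $k=2$ or when $M$ is open in the space of all endomorphisms of degree $d$. The extension to arbitrary families was completed by Bianchi, Ji and Xie \cite{BJX}, after work of Bianchi \cite{Bi}, Berteloot and Br\'evard \cite{BBr}, and Berteloot and Buff \cite{BBu}. Only the proof is new here.

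Let $\OO(M,\Pj^k)$ be the space of holomorphic maps $\gamma:M\to\Pj^k$, with the topology of locally uniform convergence. We often identify $\gamma$ with its graph $\Gamma_\gamma$. We set
$$e_\la(\gamma):=\gamma(\la),\qquad (\FF\gamma)(\la):=f_\la(\gamma(\la)),\qquad
\JJ:=\{\gamma:\ \gamma(\la)\in J_\la\text{ for all }\la\in M\}.$$

\begin{defn}
The \emph{repelling $J$-cycles move holomorphically} over $M$ if for each $n$ there is a finite subset of $\JJ$ whose image under every $e_\la$ is the set of repelling $n$-periodic points of $f_\la$ lying in $J_\la$.
\end{defn}

\begin{defn}
An \emph{equilibrium web} is an $\FF$-invariant probability measure $\MM$ with compact support in $\JJ$, such that $(e_\la)_*\MM=\mu_\la$ for all $\la$.

An \emph{equilibrium lamination} is a relatively compact set $\LL\subset\JJ$ whose graphs are pairwise disjoint and avoid the grand critical orbit, such that $\mu_\la(e_\la(\LL))=1$ for all $\la$ and $\FF:\LL\to\LL$ is $d^k$ to $1$.
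\end{defn}

\begin{defn}
A parameter $a$ is \emph{Misiurewicz} if there are integers $p,n_0\ge1$ and a holomorphic map $\sigma$, defined on a connected neighbourhood of $a$, with the following properties. Each $\sigma(\la)$ is a repelling $p$-periodic point of $f_\la$ in $J_\la$, and $f^{n_0}(C_f)$ contains $(a,\sigma(a))$ but does not contain $\Gamma_\sigma$.
\end{defn}

We shall compare all these conditions with a single one. Call $\gamma\in\OO(M,\Pj^k)$ \emph{passive} if the sequence $(\FF^n\gamma)_n$ is normal, and let $\PP$ be the set of passive graphs. The condition is:
\begin{enumerate}
\item[(S)] \emph{there is a parameter $a\in M$ such that $J_a\subset e_a(\PP)$.}
\end{enumerate}
The next statement does not require $M$ to be simply connected.

\begin{thm}\label{crit}
Conditions {\rm(A)}, {\rm(C)}, {\rm(D)} and {\rm(S)} are equivalent. They imply {\rm(B)} and the uniqueness assertions of Theorem \ref{main}.
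\end{thm}

\subsection{Sketch of the proof and earlier work}

In Section \ref{secP} we show that $\PP$ is compact, and that at most one passive graph goes through a point at which the dynamics expands. By compactness, each of (A), (C), (D) implies (S). In Section \ref{secS} we assume (S). The web is the only lift of $\mu_a$ to $\PP$. The lamination consists of the passive graphs which are Lyapunov regular at every parameter. In Section \ref{secC} we prove (B)$\Leftrightarrow$(E) and (B)$\Rightarrow$(F), and we show that (F) implies (S) locally. This closes the circle.

The simplest proof we know of in the literature is the one assembled in \cite[Section 5]{BJX}. It combines a short proof of (C)$\Rightarrow$(A) with results of \cite{BBD,BBr,BBu}. We keep that short step. The uniqueness Lemma \ref{rigid} is \cite[Proposition 3.1]{BJX}, and its application to the uniqueness of webs is also noted there. Proposition \ref{cycles} follows \cite[Section 4]{BJX}, whose unstable manifold argument is due to Berteloot and Buff \cite{BBu}. Both are proved in full below. The simplification concerns the long parts of the theory, which \cite{BJX} quotes.

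\begin{enumerate}
\item[1)] The lamination was so far built as in \cite[Section 4]{BBD}. One extracts an ergodic web by Choquet's theorem, passes to the natural extension, applies Kingman's theorem, constructs contracting inverse branches on tubes around the graphs, and concludes by Poincar\'e recurrence. Proposition \ref{regular} replaces all these steps. We retain from \cite{BBD} the use of Fubini's theorem and of the plurisubharmonic functions $\log\|(Df^n)^{-1}\|$ along a graph. The propagation of regular points along a motion also appears, for automorphisms of $\C^2$, in the work of Berger and Dujardin \cite{BeDu}.
\item[2)] The implication (A)$\Rightarrow$(B) rested either on the slicing of horizontal currents and a \L ojasiewicz estimate \cite[Proposition 3.5]{BBD}, or on the approximation of $L$ by multipliers of cycles \cite{BBr,BBu}. Here it is a by-product of Proposition \ref{regular}.
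\item[3)] To exploit (F) we use an expanding Cantor set, as in \cite{BBD}. There, two properties of this set are deduced from a theorem on measures of large entropy. We get one from B\'ezout's theorem, and the other from the lower semicontinuity of $J_\la$, an observation for which we refer to Dujardin \cite{Du}. The compactness of $\PP$ then gives (S) directly. The parametric ramification current of \cite{BBr} is not needed.
\end{enumerate}

Propositions \ref{mass} and \ref{misiu} are condensed versions of arguments in \cite{BBD}; the rescaling in the second one goes back to Buff and Epstein \cite{BE}. Lemma \ref{compact} adapts the classical description of normality by the Green function \cite{U,dM}. A criterion related to (S), which produces a web from one suitable graph, appears in the work of Ji and Xie \cite[Lemma 4.4]{JX}. No result of \cite{BBD,Bi,BBr,BBu,BJX,JX} is used without proof.

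\section{Passive graphs}\label{secP}

\subsection{Classical tools}

We list the dynamical results on which we rely. A general reference is \cite[Chapter 1]{DS}. Let $\omega$ be the Fubini--Study form, which also serves to measure differentials and Jacobians, and let $\pi_M:M\times\Pj^k\to M$ be the projection.

\begin{enumerate}
\item[(T1)] Locally over $M$, the family lifts to a family $F_\la$ of homogeneous maps of $\C^{k+1}$. The Green function $G(\la,x)=\lim_n d^{-n}\log\|F_\la^n(x)\|$ is continuous and plurisubharmonic (\emph{psh}) for $x\neq0$. It satisfies $G(\la,tx)=G(\la,x)+\log|t|$ and $G(\la,F_\la(x))=d\,G(\la,x)$. The current $dd^cG$ descends to a current $T$ on $M\times\Pj^k$. The forms $T_n:=d^{-n}(f^n)^*\omega$ tend to $T$, with locally uniform convergence of potentials. The measure $\mu_\la=(T|_{\{\la\}\times\Pj^k})^k$ depends continuously on $\la$.
\item[(T2)] The measure $\mu_\la$ is invariant and ergodic, gives no mass to pluripolar sets, and integrates $\log|\Jac f_\la|$. One has $f_\la^{-1}(J_\la)=J_\la$, and $f_\la$ has finitely many points of each period. The Lyapunov exponents of $\mu_\la$ are at least $\frac12\log d$, and the repelling periodic points lying in $J_\la$ are dense in $J_\la$ \cite{BD1}.
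\item[(T3)] If $z$ is not post-critical for $f_\la$, then $d^{-kn}\sum_{f_\la^n(y)=z}\delta_y$ tends to $\mu_\la$ \cite{BD2}. Moreover, there is a ball centred at $z$ on which each $f_\la^n$ has at least $d^{kn}/2$ inverse branches whose images have diameter at most $\varepsilon_n$, where $\varepsilon_n\to0$ \cite[Proposition 1.51]{DS}.
\item[(T4)] The function $L$ is psh, and $dd^cL=(\pi_M)_*(T^k\wedge[C_f])$ \cite{BaBe}.
\end{enumerate}

We also use the continuity of wedge products \cite[Chapter III, \S3]{De}. If continuous psh functions $u_n$ tend locally uniformly to $u$, and closed positive currents $S_n$ tend to $S$, then $(dd^cu_n)^j\wedge S_n\to(dd^cu)^j\wedge S$.

A point $z\in J_\la$ will be called \emph{regular} if it lies outside the grand critical orbit of $f_\la$ and satisfies
\begin{equation}\label{reg}
\lim_n\frac1n\log|\Jac f_\la^n(z)|=L(\la),\qquad
\limsup_n\frac1n\log\|(D_zf_\la^n)^{-1}\|\le-\frac{\log d}2 .
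\end{equation}
The regular points form a Borel set $X_\la$. The chain rule gives $f_\la^{-1}(X_\la)=X_\la$. By (T2) and the theorems of Birkhoff and Oseledec, $\mu_\la(X_\la)=1$.

\subsection{Compactness and uniqueness}

It is clear that $\FF^{-1}(\PP)=\PP$, and that $\PP$ contains every relatively compact set $\mathcal K$ with $\FF(\mathcal K)\subset\mathcal K$. In particular periodic and preperiodic graphs are passive.

\begin{lem}\label{compact}
The set $\PP$ is compact.
\end{lem}

\begin{proof}
For $\gamma\in\OO(M,\Pj^k)$ put $\gamma^*T:=dd^c\,G(\la,\tilde\gamma(\la))$, where $\tilde\gamma$ is a local holomorphic lift of $\gamma$ to $\C^{k+1}\setminus\{0\}$. This current on $M$ depends continuously on $\gamma$, and $(\FF\gamma)^*T=d\,\gamma^*T$. Hence $\mathcal Z:=\{\gamma:\gamma^*T=0\}$ is closed and $\FF$-invariant. If $\gamma$ is passive, the sequence $d^n\gamma^*T$ is bounded, so $\gamma\in\mathcal Z$. It remains to see that $\mathcal Z$ is a normal family, since this also gives $\mathcal Z\subset\PP$.

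Over a small ball $U\subset M$, any $\gamma\in\mathcal Z$ has a lift $\tilde\gamma$, and $G(\la,\tilde\gamma(\la))=\operatorname{Re}h(\la)$ with $h$ holomorphic. The lift $e^{-h}\tilde\gamma$ takes its values in $\{G=0\}$. As $G(\la,x)-\log\|x\|$ is bounded over $U$, the norms of these lifts lie between two positive constants. Montel's theorem applies.
\end{proof}

Fix an affine chart of $\Pj^k$. Moving it by a unitary transformation, we obtain for each point $x$ a \emph{standard chart} centred at $x$. On the unit balls of these charts, the Euclidean and Fubini--Study metrics are uniformly comparable. Lemma \ref{compact} has the following consequence.
\begin{enumerate}
\item[($\ast$)] \emph{Each $b\in M$ has a neighbourhood which every $\gamma\in\PP$ maps into the unit ball of the standard chart centred at $\gamma(b)$.}
\end{enumerate}

\begin{lem}[\cite{BJX}]\label{rigid}
If $z$ is a regular point or a repelling periodic point of $f_b$, then at most one passive graph contains $(b,z)$.
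\end{lem}

\begin{proof}
In both cases $\|(D_zf_b^n)^{-1}\|\to0$. Suppose that two distinct passive graphs $\gamma,\gamma'$ contain $(b,z)$. Restrict them to a small disc through $b$ on which they differ, with a coordinate $t$ vanishing at $b$. In the standard chart at $z$ we have $\gamma(t)-\gamma'(t)=t^jv+O(t^{j+1})$, with $j\ge1$ and $v\ne0$. In the standard chart at $f_b^n(z)$, Taylor's formula gives
$$(\FF^n\gamma)(t)-(\FF^n\gamma')(t)=t^j\,D_zf_b^n(v)+O(t^{j+1}).$$
By ($\ast$), the left-hand side has norm at most $2$ on a disc which does not depend on $n$. Cauchy's estimate then shows that $D_zf^n_b(v)$ is bounded, a contradiction.
\end{proof}

\section{From passive graphs to equilibrium laminations}\label{secS}

This section is devoted to Theorem \ref{crit}. Until its last subsection we assume (S), and we fix $a$ such that $J_a\subset e_a(\PP)$. For $z\in X_a$, let $\gamma_z$ be the only passive graph through $(a,z)$. By uniqueness, $\FF\gamma_z=\gamma_{f_a(z)}$.

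\subsection{The equilibrium web}

\begin{prop}\label{web}
The family $f$ has exactly one equilibrium web $\MM$. It is carried by $\PP$, and $e_\la(\supp\MM)=J_\la$ for every $\la$.
\end{prop}

The proof uses an elementary remark, which will serve again later.

\begin{lem}\label{fibre}
Let $z\in X_a$, $n\ge1$ and $\la\in M$. Assume that none of the $d^{kn}$ points $\gamma_y(\la)$, $y\in f_a^{-n}(z)$, is critical for $f_\la^n$. Then they are distinct and make up the whole fibre $f_\la^{-n}(\gamma_z(\la))$.
\end{lem}

\begin{proof}
They belong to this fibre, which has at most $d^{kn}$ points. Suppose that $\gamma_y(\la)=\gamma_{y'}(\la)$. The map $f^n$ is injective near $(\la,\gamma_y(\la))$ and sends both graphs to $\Gamma_{\gamma_z}$. So $\gamma_y=\gamma_{y'}$ near $\la$, hence on $M$, and $y=y'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{web}]
There is at most one probability measure $\NN$ on $\PP$ with $(e_a)_*\NN=\mu_a$. Indeed, let $\mathcal K\subset\PP$ be compact. By Lemma \ref{rigid}, the sets $\mathcal K$ and $\PP\cap e_a^{-1}(e_a(\mathcal K))$ differ only by graphs with $\gamma(a)\notin X_a$. Therefore $\NN(\mathcal K)=\mu_a(e_a(\mathcal K))$. The support of a web is compact and invariant, so it lies in $\PP$. Thus there is at most one web.

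For existence, fix $z\in X_a$ and let $\MM$ be a cluster value of the probability measures $d^{-kn}\sum_{f_a^n(y)=z}\delta_{\gamma_y}$ on the compact set $\PP$. The parameters $\la$ for which $\gamma_z(\la)$ is post-critical form a countable union of analytic sets, none of which contains $a$. For all other $\la$, Lemma \ref{fibre} and (T3) give $(e_\la)_*\MM=\mu_\la$. These parameters are dense and both sides are continuous in $\la$, so the equality holds on $M$.

As $\supp\MM$ is compact, we get $e_\la(\supp\MM)=\supp\mu_\la=J_\la$, and in particular $\supp\MM\subset\JJ$. Finally $(e_a)_*\FF_*\MM=(f_a)_*\mu_a=\mu_a$, so $\FF_*\MM=\MM$ by the first paragraph.
\end{proof}

\subsection{Motion of the repelling $J$-cycles}

\begin{prop}[\cite{BBu,BJX}]\label{cycles}
Let $b\in M$, and let $z_0\in J_b$ be a repelling fixed point of $f_b^p$. Let $\sigma\in\supp\MM$ be the graph through $(b,z_0)$. Then $\sigma(\la)$ is a repelling fixed point of $f^p_\la$ for every $\la\in M$.
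\end{prop}

\begin{proof}
The graph $\sigma$ exists by Proposition \ref{web}, and $\FF^p\sigma=\sigma$ by Lemma \ref{rigid}. Let $\psi$ be the local inverse of $f_b^p$ fixing $z_0$. Choose an open neighbourhood $B$ of $z_0$ such that $\psi(B)\subset B$ and $\psi^n\to z_0$ on $B$. The set $\mathcal A:=\{\gamma\in\PP:\gamma(b)\in B\cap X_b\}$ has measure $\MM(\mathcal A)=\mu_b(B)>0$.

Given $\gamma\in\mathcal A$, the points $\psi^n(\gamma(b))$ belong to $X_b$. Let $\gamma_n\in\supp\MM$ be the graph through $(b,\psi^n(\gamma(b)))$. Lemma \ref{rigid} shows that $\gamma_0=\gamma$, that $\FF^p\gamma_{n+1}=\gamma_n$, and that $\sigma$ is the only cluster value of $(\gamma_n)_n$. So, for every $\la$, the point $\gamma(\la)$ has a backward orbit under $f_\la^p$ which tends to $\sigma(\la)$.

Consider now a parameter $\la$ at which no multiplier of $\sigma(\la)$ has modulus $0$ or $1$. By the unstable manifold theorem (see \cite{Ab}), every backward orbit tending to $\sigma(\la)$ eventually lies in a local complex submanifold $W$, whose dimension is the number of multipliers of modulus greater than $1$. Hence
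$$\mu_\la\Big(\bigcup_{n\ge0}f_\la^{pn}(W)\Big)\ge\MM(\mathcal A)>0.$$
Since $\mu_\la$ does not charge pluripolar sets, $\dim W=k$ and $\sigma(\la)$ is repelling.

The parameters just considered are dense. Indeed, outside a proper analytic subset of $M$ the multipliers are locally holomorphic functions of $\la$. If one of them is constant on an open set, its value is a root of the characteristic polynomial at every parameter, in particular at $b$, so it has modulus greater than $1$. The others are open maps.

By continuity, all multipliers have modulus at least $1$ at every parameter. The spectral radius of $(D_{\sigma(\la)}f_\la^p)^{-1}$ is thus a psh function on $M$, bounded by $1$ and smaller than $1$ at $b$. By the maximum principle it is smaller than $1$ everywhere.
\end{proof}

\subsection{Regular graphs and the sum of the Lyapunov exponents}

We define
$$\LL:=\{\gamma\in\PP:\ \gamma(\la)\in X_\la\text{ for every }\la\in M\}.$$
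The following proposition is the main step. It provides both the lamination and (B).

\begin{prop}\label{regular}
The function $L$ is pluriharmonic, and $\MM$-almost every graph belongs to $\LL$.
\end{prop}

\begin{proof}
\emph{First step: for $z\in X_a$, the graph $\gamma_z$ avoids the grand critical orbit.}

Approximate $z$ by repelling periodic points $z_j\in J_a$. The graphs through $(a,z_j)$ given by Proposition \ref{cycles} are repelling at every parameter, so they avoid $C_f$. By Lemmas \ref{compact} and \ref{rigid} they converge to $\gamma_z$. Since $(a,z)\notin C_f$, Hurwitz's theorem shows that $\gamma_z$ avoids $C_f$.

This holds for every point of the totally invariant set $X_a$. Therefore the graphs $\gamma_y$, $y\in f_a^{-n}(z)$, avoid the critical set of $f^n$. By Lemma \ref{fibre} their union is $f^{-n}(\Gamma_{\gamma_z})$. This set is thus disjoint from $C_f$, which means that $\gamma_z$ avoids $f^n(C_f)$. It remains to apply this to the points $f_a^j(z)$, $j\ge 0$.

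\smallskip
\emph{Second step: the estimates \eqref{reg} extend from almost every parameter to every parameter.}

Let $U\Subset M$ be a coordinate ball, with centre $b$, on which ($\ast$) holds. For each fixed $\la$, the estimates \eqref{reg} hold at $\gamma(\la)$ for $\MM$-almost every $\gamma$. By Fubini's theorem and the first step, $\MM$-almost every $\gamma\in\supp\MM$ has the following two properties: it avoids the grand critical orbit, and \eqref{reg} holds at $\gamma(\la)$ for Lebesgue-almost every $\la\in U$. Fix such a graph $\gamma$.

Let $A_n(\la)$ be the matrix of $D_{\gamma(\la)}f_\la^n$ in the standard charts centred at $\gamma(b)$ and $(\FF^n\gamma)(b)$. It is holomorphic and invertible on $U$, and $\|A_n\|\le e^{cn}$ for some constant $c$. Set
$$h_n:=\frac1n\log|\det A_n|,\qquad u_n:=\frac1n\log\|A_n^{-1}\|.$$
Up to an error $O(1/n)$, these are the two quantities in \eqref{reg}. The function $h_n$ is pluriharmonic and $u_n$ is psh. Since $\|A^{-1}\|\le\|A\|^{k-1}/|\det A|$ for an invertible matrix $A$, we have
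\begin{equation}\label{bounds}
h_n\le kc,\qquad u_n\le(k-1)c-h_n .
\end{equation}

The sequence $(h_n)$ is bounded above and tends to the finite function $L$ almost everywhere. By Harnack's inequality it is locally bounded, hence normal. Each of its cluster values is pluriharmonic and equals $L$ almost everywhere, hence everywhere because $L$ is psh. So $L$ is pluriharmonic on $U$, and $h_n\to L$ at every point of $U$.

By \eqref{bounds}, the sequence $(u_n)$ is now locally uniformly bounded above. Let $\la\in U$, and let $\nu$ be the normalized Lebesgue measure of a ball $U'\Subset U$ centred at $\la$. The submean inequality and Fatou's lemma give
$$\limsup_n u_n(\la)\le\limsup_n\int u_n\,d\nu\le\int\limsup_n u_n\,d\nu\le-\frac{\log d}{2}.$$
Thus $\gamma(\la)\in X_\la$ for every $\la\in U$. We conclude by covering $M$ with countably many balls $U$.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

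Suppose that (A), (C) or (D) holds, and consider respectively the repelling periodic graphs, the support of the web, or the lamination. In each case we have a set of passive graphs whose values at any given parameter $a$ are dense in $J_a$. Since $e_a(\PP)$ is closed, (S) follows.

Conversely, assume (S). Proposition \ref{web} gives (C) and the uniqueness of the web, and Proposition \ref{regular} gives (B).

Let $\mathcal R_n$ be the set of $\sigma\in\supp\MM$ which are fixed by $\FF^n$ and repelling at every parameter. By Proposition \ref{cycles} and Lemma \ref{rigid}, each $e_\la$ is a bijection from $\mathcal R_n$ onto the finite set of repelling fixed points of $f_\la^n$ in $J_\la$. It conjugates $\FF$ to $f_\la$, so it also preserves exact periods. This proves (A).

Let us check that $\LL$ is an equilibrium lamination. It lies in the compact set $\PP\cap\JJ$. Its graphs avoid the grand critical orbit by definition, and they are pairwise disjoint by Lemma \ref{rigid}. By Proposition \ref{regular}, $\LL$ contains a $\sigma$-compact set of full $\MM$-measure. The image of this set under $e_\la$ is $\sigma$-compact and has full $\mu_\la$-measure. Finally, $f_\la^{-1}(X_\la)=X_\la$ for all $\la$ gives $\FF^{-1}(\LL)=\LL$. Every element of $\LL$ is of the form $\gamma_z$ with $z\in X_a$, and its preimages are the $d^k$ graphs $\gamma_y$ with $f_a(y)=z$. This proves (D).

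If $\LL'$ is any equilibrium lamination, then $\LL'\subset\PP$, and $\MM$-almost every $\gamma$ satisfies $\gamma(a)\in X_a\cap e_a(\LL')$. Lemma \ref{rigid} forces $\gamma\in\LL'$. So all equilibrium laminations have full $\MM$-measure, and $\MM(\LL_1\Delta\LL_2)=0$ for any two of them. \qed

\section{Stability and the critical dynamics}\label{secC}

\subsection{Growth of the post-critical mass}

\begin{prop}\label{mass}
Conditions {\rm(B)} and {\rm(E)} are equivalent.
\end{prop}

\begin{proof}
Both are local, so we may assume that $M$ is a ball with Euclidean K\"ahler form $\beta$. The mass of $(f^n)_*[C_f]$ on $U\times\Pj^k$ is $\nu_n(U)$, where
$$\nu_n:=(\pi_M)_*\big([C_f]\wedge(\beta+d^nT_n)^{m+k-1}\big).$$
Since $\beta^{m+1}=0$ and $T_n^{k+1}=0$, only two terms of the expansion remain. With $c_1,c_2>0$ binomial coefficients,
$$d^{-kn}\nu_n=c_1\,(\pi_M)_*([C_f]\wedge T_n^k)\wedge\beta^{m-1}+c_2\,d^{-n}(\pi_M)_*([C_f]\wedge T_n^{k-1})\wedge\beta^m .$$
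By (T1) and (T4), the measures $d^{-kn}\nu_n$ converge weakly to $c_1\,dd^cL\wedge\beta^{m-1}$. If (B) holds, then $d^{-kn}\nu_n(U)\to0$ for all $U\Subset M$. Conversely, if $U$ is open and $\liminf_n d^{-kn}\nu_n(U)=0$, the trace measure of the positive current $dd^cL$ vanishes on $U$.
\end{proof}

\subsection{Misiurewicz parameters are unstable}

\begin{prop}\label{misiu}
Condition {\rm(B)} implies {\rm(F)}.
\end{prop}

\begin{proof}
Assume (B), and let $a$ be a Misiurewicz parameter, with data $\sigma,p,n_0$. We restrict the family to a small disc $\Delta$ centred at $a$, over which $\Gamma_\sigma$ is not contained in $f^{n_0}(C_f)$. Then $T^k\wedge[C_f]$ is a positive measure, and it is zero by (T4). Since $f^*T=d\,T$, we get for all $n$
\begin{equation}\label{zero}
T^k\wedge(f^n)_*[C_f]=d^{kn}(f^n)_*(T^k\wedge[C_f])=0 .
\end{equation}

Choose coordinates $(\la,z)\in\Delta\times B$ in which $\sigma\equiv0$. After shrinking $\Delta$ and the ball $B$, we may assume two things. First, $f^p$ has an inverse branch $\varphi:\Delta\times B\to\Delta\times B$ whose iterates converge uniformly to $(\la,z)\mapsto(\la,0)$. Second, $f^{n_0}(C_f)$ has a reduced equation $h=0$ in $\Delta\times B$.

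The divisor $D_j$ of $h\circ\varphi^j$ is reduced and contained in $f^{n_0+pj}(C_f)$. Hence $T^k\wedge[D_j]=0$ by \eqref{zero}. The functions $h\circ\varphi^j$ converge to $h(\la,0)$, which vanishes at $\la=a$ but not identically. So $[D_j]$ converges to a current $[D]\ge[\{a\}\times B]$. As $T$ has continuous potentials, $T^k\wedge[D]=0$. This gives $\mu_a(B)=0$, which contradicts $\sigma(a)\in J_a$.
\end{proof}

\subsection{Passive graphs in the absence of Misiurewicz parameters}

\begin{prop}\label{local}
If {\rm(F)} holds, every $a\in M$ has a neighbourhood $U$ such that the family restricted to $U$ satisfies {\rm(S)}.
\end{prop}

We need two lemmas on the single map $g:=f_a$. The first one is a classical consequence of (T3). Balls are Euclidean balls in an affine chart.

\begin{lem}\label{branches}
There exist a ball $B$ meeting $J_a$, an integer $N\ge1$, and $q>d^{(k-1)N}$ distinct inverse branches $\varphi_1,\dots,\varphi_q$ of $g^N$, defined near $\overline B$, such that $\varphi_i(\overline B)\subset B$ and $\|D\varphi_i\|<1/2$ on $\overline B$.
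\end{lem}

\begin{proof}
Pick $x\in J_a$ outside the post-critical set. Let $B_0$ be the ball centred at $x$ given by (T3), and let $B\Subset B_0$ be a concentric ball. Form the measures $d^{-kn}\sum\delta_{\varphi(x)}$, where $\varphi$ runs over the branches of $g^{-n}$ provided by (T3). They have a cluster value $\nu\le\mu_a$ of mass at least $1/2$. In particular some $y\in\supp\nu$ is not post-critical.

As $\mu_a(B)>0$, the point $y$ has a preimage in $B$ under some iterate $g^\ell$. So $g^\ell$ has a Lipschitz inverse branch $\psi:B'\to B$ on a ball $B'$ centred at $y$. Since $y\in\supp\nu$ and $\varepsilon_n\to0$, there is $c>0$ such that, for infinitely many $n$, at least $c\,d^{kn}$ of the branches $\varphi$ map $B_0$ into $B'$. The maps $\psi\circ\varphi:B_0\to B$ are distinct inverse branches of $g^{n+\ell}$. Their derivatives are $O(\varepsilon_n)$ on $\overline B$ by Cauchy's estimates. We take $N=n+\ell$ with $n$ large.
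\end{proof}

For a finite word $w=i_1\cdots i_n$, set $\varphi_w:=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$ and $|w|:=n$. Let $E:=\bigcap_n\bigcup_{|w|=n}\varphi_w(\overline B)$ be the limit set. It is compact and non-empty, and it is the disjoint union of the sets $\varphi_i(E)$, because distinct inverse branches have disjoint images. Every non-empty open subset of $E$ contains some $\varphi_w(E)$. In particular the fixed points of the contractions $\varphi_w$ are dense in $E$.

\begin{lem}\label{bezout}
Some point of $E$ is not post-critical for $g$.
\end{lem}

\begin{proof}
Otherwise, by Baire's theorem, one of the hypersurfaces which form the post-critical set contains some $\varphi_w(E)$. Its image under $g^{N|w|}$ is a hypersurface $Z$ containing $E$.

Fix $x\in E$ and $n\ge1$. Choose a line $\Lambda$ through $x$ which is not contained in the hypersurface $g^{Nn}(Z)$. The set $Z\cap g^{-Nn}(\Lambda)$ is finite, and it is cut out on $Z$ by $k-1$ equations of degree $d^{Nn}$. By B\'ezout's theorem it has at most $d^{(k-1)Nn}\deg Z$ points. But it contains the $q^n$ distinct points $\varphi_v(x)$, $|v|=n$. For large $n$ this contradicts $q>d^{(k-1)N}$.
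\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Let $U$ be a small ball centred at $a$. The $\varphi_i$ extend to inverse branches $\varphi_{i,\la}$ of $f_\la^N$, holomorphic in $\la\in U$, which still have the properties listed in Lemma \ref{branches}. Since $\mu_a(B)>0$ and $\mu_\la$ is continuous in $\la$, we may also assume that $B$ meets $J_\la$ for all $\la\in U$.

For each word $w$, the fixed point $\rho_w(\la)$ of the contraction $\varphi_{w,\la}$ is holomorphic on $U$, and it is a repelling periodic point of $f_\la$. It belongs to $J_\la$, being the limit of $\varphi_{w,\la}^j(x)$ for any $x\in B\cap J_\la$.

Let $\PP_U$ be the set of passive graphs over $U$, and let $K:=e_a(\PP_U)$. This set is closed by Lemma \ref{compact}. Take $z\in E$ as in Lemma \ref{bezout}, and fix $n\ge1$. If $\rho_w(a)$ is close enough to $z$, then $(a,\rho_w(a))$ lies in none of the sets $f^j(C_f)$, $1\le j\le n$. By (F), the whole graph of $\rho_w$ avoids these sets, whose union is the set of critical values of $f^n$. So $f^{-n}(\Gamma_{\rho_w})$ is an unramified covering of the ball $U$, and hence a union of graphs. These graphs are preperiodic and therefore passive. Thus $g^{-n}(\rho_w(a))\subset K$.

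We now let $\rho_w(a)$ tend to $z$. Since $g^n$ is open, we obtain $g^{-n}(z)\subset K$. This holds for every $n$, so $J_a\subset K$ by (T3).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{crit}, conditions (A), (C) and (D) are equivalent, and they imply (B) and the uniqueness assertions. Propositions \ref{mass} and \ref{misiu} give (E)$\Leftrightarrow$(B)$\Rightarrow$(F). It remains to prove (F)$\Rightarrow$(A).

Assume (F). By Proposition \ref{local} and Theorem \ref{crit}, condition (A) holds over a neighbourhood of each parameter. The corresponding periodic graphs are pairwise disjoint by Lemma \ref{rigid}. Hence, for each $n$, the set
$$\{(\la,z):\ z\in J_\la\text{ is a repelling $n$-periodic point of }f_\la\}$$
is a finite unramified covering of $M$, with holomorphic local sections. As $M$ is simply connected, it is a finite union of graphs over $M$. This is (A). \qed

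\end{document}
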